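\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}

\title{Ensemble Approximation of Bayesian Updates:\\ Sparsity, Lengthscale, and Nonlinear Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

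\begin{document}
\maketitle

\begin{abstract}
We determine how many forecast members are needed to approximate the exact Bayesian update of a non-Gaussian random field. If the posterior covariances are bounded and the Bayesian analogue of the Kalman gain is $\ell_q$-sparse for some $q<2$, a convex estimator recovers the posterior mean from $m$ observations to accuracy $\eps$ with $\exp(O(\log^5(1/\eps)))\log m$ members. The estimator has no tuning parameters and is given no spatial geometry, and the sparsity pattern may depend on the data. We prove that the logarithm, a quasi-polynomial dependence on $\eps$, and the restriction $q<2$ are all necessary. For fields with lengthscale $\lambda$ in $d$ dimensions, an ensemble of order $\log(\lambda^{-d})$ therefore suffices for the Bayesian update itself. We also show that logarithmically many model runs suffice to approximate the exact nonlinear filter over a fixed time window, with no assumption of weak coupling.
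\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the ensemble size needed to condition a high-dimensional random field on noisy data. For Gaussian fields with a sparse covariance operator and correlation lengthscale $\lambda$, Al-Ghattas, Chen, Sanz-Alonso and Waniorek \cite{ACSW} showed that $N\asymp\log(\lambda^{-d})$ members suffice to approximate the Kalman update. Outside the Gaussian setting the Kalman update is not the Bayesian one, and importance sampling, which is consistent, can require exponentially many particles \cite{BBL}. We prove that a logarithmic ensemble suffices for the Bayesian update under a sparsity condition on posterior covariances. The forecast may be non-Gaussian, the observation map may be nonlinear, and nothing is known in advance about which observations matter where.

Our first contribution is an estimator of the posterior mean whose error depends on the ensemble size $N$ and the number of observations $m$ only through $N/\log m$. Logarithmic sample sizes are well understood for covariance estimation \cite{BL,ACSW,ACSW2} and for localized filters in linear Gaussian models \cite{Tong,CSW}. For nonlinear problems, the ensemble Kalman filter is known to approximate the Bayesian filter near the linear regime, up to a bias \cite{CMSV}. Nonlinear regression and transport updates \cite{LB,HKMT,SBM} aim to remove that bias, and transport filters converge to their mean-field limits \cite{JBHM}. The closest guarantees that avoid the curse of dimensionality are those for block particle filters \cite{RvH}, which assume a known graph and weak interactions, and for localized diffusion models \cite{GLMRT}, which assume a known graph and control the localization error through strong log-concavity. Diffusion estimators can also adapt to an unknown factorization of the density \cite{KKOC}. We require no graph, no factorization and no log-concavity. To our knowledge, this is the first consistency theorem for a general nonlinear ensemble update with a logarithmic ensemble and unknown geometry.

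Our second contribution is a set of lower bounds. The factor $\log m$ is necessary. So is a quasi-polynomial dependence on the accuracy, in contrast with the polynomial rates of the Gaussian theory. The range $q<2$ of sparsity exponents is sharp, and some control of the posterior covariances is needed in addition to sparsity.

Our third contribution concerns small lengthscales and filtering. We verify the hypotheses for the Gaussian fields of \cite{ACSW}, for log-concave fields with state-dependent interactions, for fields built from determinantal processes or subcritical ferromagnets, and for weakly coupled hidden Markov models. For dynamics of arbitrary strength with a sparse Jacobian, a separate argument shows that logarithmically many model runs suffice to approximate the exact filter on a fixed window.

The main theorem rests on a structural fact: the posterior mean is $\eps$-close to a polynomial of degree $O(\log^3(1/\eps))$ in only $\exp(O(\log^2(1/\eps)))$ of the observations. Several ingredients of its proof are adapted from earlier work. Lemma~\ref{lem:lsi} is a form of the multiscale Bakry--\'Emery criterion \cite{BBD,CE}. Lemma~\ref{lem:cumulants} uses Appell polynomials, which also appear in recent work on Poincar\'e inequalities \cite{BK,LZ}. Lemma~\ref{lem:frequency} adapts the monotonicity formula of Klartag and Putterman \cite{KP}, whose connection with polynomial approximation is developed in \cite{Biz,CGMV}. The selection of coordinates follows the idea of Friedgut's junta theorem \cite{Fri} and its extensions \cite{Aus,KLMM}.

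Section~\ref{sec:main} states the results, Sections~\ref{sec:upper}--\ref{sec:filter} prove them in the same order, and Section~\ref{sec:conclusions} discusses what remains open.

\medskip
\noindent{\bf Notation.} For a vector or tensor, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm and $|\cdot|_q$ the $\ell_q$ norm. For a matrix, $\|\cdot\|_{q\to q}$ is the operator norm on $\ell_q$. For a function, $\|\cdot\|_\mu$ is the $L^2(\mu)$ norm, and the subscript is omitted when $\mu$ is the law of the observation $y$. Polynomials of degree at most $k$ form the space $\mathcal P_k$. We write $\clip_a(t)=\max\{-a,\min\{t,a\}\}$. Unless stated otherwise, $c,C>0$ depend only on the constants $K$ and $q$ introduced below, and may change from line to line.

\section{Main Results}\label{sec:main}

Subsection~\ref{ss:upper} introduces the estimator and bounds its error, and Subsection~\ref{ss:lower} gives lower bounds. Subsections~\ref{ss:small} and~\ref{ss:filter} treat small lengthscales and filtering.

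\subsection{Sparse Estimation of Posterior Means}\label{ss:upper}

Let $u$ be a random field on $D=[0,1]^d$, and let $h$ be a measurable observation map with values in $\R^m$. After whitening the noise, the data are
\[
y=z+\eta,\qquad z:=h(u),\qquad \eta\sim\mathcal N(0,I)\ \text{independent of }u.
\]
Fix a real quantity of interest $\phi=\phi(u)$, such as a point value $u(x)$ or the indicator of an event. Our target is
\[
f(y):=\E[\phi\mid y].
\]
Its gradient is $\nabla f(y)=\Cov(\phi,z\mid y)$. In a linear Gaussian model this vector is constant and equals a row of the Kalman gain. In general it depends on $y$, and we call it the \emph{Bayesian gain}.

For $\theta\in\R^m$ and a diagonal matrix $0\preceq T\preceq 2I$, define the probability measure
\[
d\PP_{\theta,T}\propto\exp\big(\langle\theta,z\rangle-\tfrac12\langle z,Tz\rangle\big)\,d\PP .
\]
The posterior given $y$ is $\PP_{y,I}$. The family also contains the posteriors obtained by discarding observations or changing their noise variances to any values of at least $1/2$.

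\begin{assumption}\label{ass}
The following hold for some $K,R\ge1$ and $q\in(0,2)$.
\begin{enumerate}[label=(\roman*)]
\item All the measures $\PP_{\theta,T}$ are well defined, with $\Cov_{\theta,T}(z)\preceq KI$ and $\Var_{\theta,T}(\phi)\le1$. Moreover, $|\E\phi|\le1$ and $|\E z_j|\le\sqrt K$ for all $j$.
\item $\E\sum_{j=1}^m|\Cov(\phi,z_j\mid y)|^q\le R^q$.
\end{enumerate}
\end{assumption}

Condition (i) excludes phase transitions in the posterior and involves no notion of locality. Condition (ii) is the counterpart of the row sparsity assumed in \cite{BL,ACSW}. It is needed only on average and only at the actual noise level. The expectation is outside the sum, so the large entries may be in different places for different $y$.

Let $u_1,\dots,u_N$ be independent copies of $u$, independent of $y$. Set $\phi_n=\phi(u_n)$ and form the perturbed observations $y_n=h(u_n)+\eta_n$ with fresh noise. Suppose that $N\ge e\log(2m)$ and put
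\[
\Lambda:=\log\frac{N}{\log(2m)},\qquad \ell:=\lceil\Lambda^{3/5}\rceil,\qquad B:=e^{\Lambda/8}.
\]
For multi-indices $\alpha$ of order at most $\ell$, let $\chi_\alpha(y):=\prod_j(\clip_\ell(y_j)/\ell)^{\alpha_j}$. The estimator is
\begin{equation}\label{eq:estimator}
\widehat f:=\langle\widehat w,\chi\rangle,\qquad
\widehat w\in\arg\min_{|w|_1\le B}\ \frac1N\sum_{n=1}^N\big(\clip_{B^2}(\phi_n)-\langle w,\chi(y_n)\rangle\big)^2,
\end{equation}
where ties are broken by least Euclidean norm. Unconstrained regression of $\phi_n$ on affine functions of $y_n$ is a form of the ensemble Kalman update. In \eqref{eq:estimator}, higher monomials remove its bias and the $\ell_1$ constraint takes the place of thresholding.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every $N\ge e\log(2m)$,
\[
\big(\E|\widehat f(y)-f(y)|^2\big)^{1/2}\le CR\exp\big(-c\Lambda^{1/5}\big).
\]
In particular, the error is at most $\eps\in(0,1]$ whenever $N\ge\exp\big(C\log^5(eR/\eps)\big)\log(2m)$.
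\end{theorem}

The expectation is over both the ensemble and the data. If Assumption~\ref{ass} holds for $\phi=u(x)$ with constants independent of $x$, the bound is uniform in $x\in D$, and so it also holds in $L^2(D)$. The estimator does not use $K$, $q$ or $R$. It solves a convex program in at most $(m+1)^\ell$ variables, which has size polynomial in $m$ at any fixed accuracy.

Applying the theorem at every noise level recovers the law of the data as well.

\begin{corollary}\label{cor:law}
Suppose that $z$ satisfies the conditions on $z$ in Assumption~\ref{ass}(i), and that
\[
\E\sum_j|\Cov(z_i,z_j\mid\sqrt t\,z+\eta)|^q\le R^q\qquad\text{for all $i$ and all $t\in(0,1]$.}
\]
From $N\ge e\log(2m)$ members one can construct a diffusion sampler whose output $\widehat y$ satisfies
\[
\frac1m\,\E\KL\big(\mathrm{Law}(y)\,\|\,\mathrm{Law}(\widehat y)\big)\le CR^2\exp\big(-c\Lambda^{1/5}\big).
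\]
\end{corollary}

\subsection{Lower Bounds}\label{ss:lower}

Let $N^\star$ be the least $N$ for which some estimator based on $N$ independent copies of $(\phi,z)$ achieves $\E|\widehat f(y)-f(y)|^2\le\eps^2$ for every law satisfying Assumption~\ref{ass} with $K=R=1$.

\begin{theorem}\label{thm:lower}
Fix $q\in(0,2)$. There are $c,\eps_0>0$, depending only on $q$, such that the following hold for $\eps\le\eps_0$ and $m\ge1/\eps$.
\begin{enumerate}[label=(\alph*)]
\item $N^\star\ge\max\{c\,\eps^{-2}\log m,\ \exp(c\log^2(1/\eps))\}$.
\item If condition (ii) is imposed with exponent $2$ in place of $q$, then $N^\star\ge cm$.
\item If condition (i) is replaced by $|\phi|\le1$, then $N^\star\ge e^{cm}$.
\end{enumerate}
\end{theorem}

Thus the ensemble size is logarithmic in $m$ and quasi-polynomial in $1/\eps$ for every $q<2$. The powers $2$ and $5$ of $\log(1/\eps)$ in the two theorems do not match, and we do not know the optimal power.

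\subsection{Small Lengthscale Regime}\label{ss:small}

We now describe models in which the constants of Assumption~\ref{ass} do not deteriorate as the lengthscale shrinks. Below, $\kappa\ge1$ is fixed, and $\psi_1,\dots,\psi_p$ are functions on $D$ with $\sum_i|\psi_i(x)|\le1$, for example a partition of unity at scale $\lambda$.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Gaussian fields.} The pair $(\phi,z)$ is centered Gaussian, with $\Var(\phi)\le1$, $\|\Cov(z)\|_{1\to1}\le\kappa$ and $|\Cov(\phi,z)|_1\le\kappa$.
\item \emph{Log-concave fields.} Here $u=\sum_i\xi_i\psi_i$, where $\xi$ is centered with smooth density proportional to $e^{-V}$, and $\nabla^2V\succeq I$ and $\|\nabla^2V\|_{1\to1}\le\kappa$ everywhere. We observe $z=A\xi$, with $\|A\|_{1\to1},\|A^\top\|_{1\to1}\le\kappa$. The quantity $\phi$ is a smooth function of $\xi$ with $|\nabla\phi|_1\le1$ and $|\E\phi|\le1$, such as $u(x)$.
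\item \emph{Binary fields.} Here $u=\sum_i\sigma_i\psi_i$ and $\phi=u(x)$. Either $\sigma\in\{0,1\}^p$ is strongly Rayleigh, or $\sigma\in\{\pm1\}^p$ is a ferromagnetic Ising model with any external field whose zero-field susceptibility $\max_i\sum_j\E_0[\sigma_i\sigma_j]$ is at most $\kappa$. We observe $z=a(\sigma_i)_{i\in I}$ for an arbitrary subset $I$ and $0<a\le\kappa$.
\item \emph{Hidden Markov fields.} The chain $(X_t(v))_{0\le t\le n}$ has finitely many sites $v$ and starts from a product law. Given $X_{t-1}=x$, the variables $X_t(v)$ are independent with densities $p_{t,v}(x,\cdot)$ relative to fixed probability measures. Each $p_{t,v}$ involves at most $\Delta\ge1$ coordinates of $x$, each coordinate enters at most $\Delta$ of them at each time, and $|\log p_{t,v}|\le1/(2\Delta(\Delta+1))$. The vector $z$ lists the values $h_{t,v}(X_t(v))$, where $|h_{t,v}|\le\kappa$. The quantity $\phi$ is a function of one $X_t(v)$ with $|\phi|\le1$.
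\end{enumerate}

\begin{theorem}\label{thm:small}
In each of the models (A)--(D), Assumption~\ref{ass} holds with $K$, $R$ and $q<2$ depending only on $\kappa$. Consequently, if $m\le\kappa\lambda^{-d}$ and $\lambda\le1/2$, the estimator \eqref{eq:estimator} has error at most $\eps\in(0,1]$ whenever
\[
N\ge\exp\big(C_\kappa\log^5(e/\eps)\big)\log(\lambda^{-d}).
\]
\end{theorem}

Model (A) includes the fields of \cite{ACSW} observed at $\lambda$-separated points $x_j$. Indeed, their kernels have the form $k_1(|x-x'|/\lambda)$ with $k_1$ positive, decreasing and integrable on $\R^d$, so $\sum_jk_1(|x-x_j|/\lambda)$ is bounded uniformly in $x$ and $\lambda$. Model (B) needs no diagonal dominance, and the large entries of $\nabla^2V$ may move with the state. Model (C) includes every determinantal process with a symmetric kernel, and ferromagnets with unobserved spins. Neither need have a sparse Markov structure on the observed variables.

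\subsection{Application in Nonlinear Filters}\label{ss:filter}

Theorem~\ref{thm:main} applies to filtering once the observations from all times are stacked into $y$. In model (D) with $\phi$ depending on the final time, $f$ is an expectation under the exact filtering distribution. With $\lambda^{-d}$ sites and $n$ cycles, an ensemble of $C_\eps\log(n\lambda^{-d})$ independent model runs therefore suffices.

For strongly nonlinear dynamics, Assumption~\ref{ass}(i) may fail. The next theorem places its hypotheses on the forecast model alone. Let $\xi\sim\mathcal N(0,I_p)$ collect the random inputs of the model, let $z(s)=\Psi(s,\xi)\in\R^m$ be the observed quantities, and let
\[
dY_s=z(s)\,ds+dW_s,\qquad \pi_s:=\E[z(s)\mid Y_{[0,s]}],\qquad 0\le s\le1,
\]
where $W$ is an independent Brownian motion. The map $\Psi$ is unknown, and is continuously differentiable in $\xi$.

\begin{theorem}\label{thm:filter}
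Let $q\in(1,2)$, $R\ge1$ and $\eps\in(0,1]$. Suppose that, for all $i,s,s'$,
\[
\E z_i(s)^2\le R^2,\qquad \E|\nabla_\xi\Psi_i(s,\xi)|_q^2\le R^2,\qquad \E|z_i(s)-z_i(s')|^2\le R^2|s-s'|.
\]
From $N\ge\exp(C_q(R/\eps)^4)\log(2p)$ independent copies of the path $z$, one can construct a causal estimator $\widehat\pi_s$ with
\[
\frac1m\,\E\int_0^1|\widehat\pi_s-\pi_s|^2\,ds\le\eps^2.
\]
\end{theorem}

For example, the theorem covers any subset of the coordinates of $\dot u=F(u)$, $u(0)=\xi$, with $F\in C^1$, $|F_i|\le\kappa$ and $|\nabla F_i|_1\le\kappa$. Here $R$ depends only on $\kappa$, which may be arbitrarily large. This generality has a cost. The error is averaged over time and over the observed coordinates, and the estimator involves an exhaustive search.

\section{Sparse Estimation of Posterior Means}\label{sec:upper}

We first study the effect of adding noise to the data. We then approximate $f$ by a polynomial, reduce the number of its variables, and finally prove Theorem~\ref{thm:main} and Corollary~\ref{cor:law}. A function is called \emph{regular} if it is smooth and it and all its derivatives grow at most polynomially.

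\subsection{Heat Flow Estimates}

Call a random vector $z$ \emph{$K$-stable} if $\Cov_{\theta,tI}(z)\preceq KI$ for all $\theta$ and all $t\in[0,1]$. Taking $t=0$ bounds the Hessian of its log-Laplace transform, so $z-\E z$ is sub-Gaussian with variance proxy $K$.

For $s\ge1$ let $Y_s=z+W_s$, where $W$ is an independent Brownian motion, and identify $Y_1$ with $y$. Let $\mu_s$ be the law of $Y_s$, and let $b_s$ be the gradient of its log-density. Differentiating the Gaussian convolution gives
\begin{equation}\label{eq:tweedie}
b_s(y)=\frac{\E_{y/s,I/s}\,z-y}{s},\qquad -\frac1sI\preceq\nabla b_s\preceq\Big(\frac K{s^2}-\frac1s\Big)I.
\end{equation}
Define $Q_sr(y):=\E[r(Y_1)\mid Y_s=y]$. This is a contraction from $L^2(\mu_1)$ to $L^2(\mu_s)$, with adjoint $Q_s^*F(y)=\E F(y+W_{s-1})$. The function $F_s=Q_sr$ solves
\begin{equation}\label{eq:pde}
\partial_sF=\Box F,\qquad \Box:=\tfrac12\Delta+b_s\cdot\nabla .
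\end{equation}
By time reversal, $Q_sr(y)=\E\,r(X_{s-1})$, where
\begin{equation}\label{eq:flow}
dX_\sigma=b_{s-\sigma}(X_\sigma)\,d\sigma+dW'_\sigma,\qquad X_0=y.
\end{equation}

\begin{lemma}\label{lem:lsi}
If $z$ is $K$-stable, then for regular $g$ and $\tau>0$,
\[
\Var_{\mu_1}(g)\le e^{2K}\|\nabla g\|^2,\quad
\Ent_{\mu_1}(g^2)\le2e^{2K}\|\nabla g\|^2,\quad
\|g\|^2-\|Q_{1+\tau}g\|_{\mu_{1+\tau}}^2\le e^{2K}\tau\|\nabla g\|^2.
\]
\end{lemma}

\begin{proof}
By a cutoff argument, we may assume that $g$ has compact support. By \eqref{eq:tweedie}, the Jacobian of the flow \eqref{eq:flow} has operator norm at most $\exp\int_1^s(K\sigma^{-2}-\sigma^{-1})\,d\sigma\le e^K/s$. Hence, for smooth $r$ with bounded gradient,
\begin{equation}\label{eq:grad}
|\nabla Q_sr|\le(e^K/s)\,Q_s|\nabla r|.
\end{equation}
In particular $\Var(Q_sr(Y_s))=O(1/s)$ as $s\to\infty$. It\^o's formula for the reversed martingale $Q_sr(Y_s)$ gives
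\[
\int\Phi(r)\,d\mu_1-\int\Phi(Q_sr)\,d\mu_s=\frac12\int_1^s\!\!\int\Phi''(Q_\sigma r)|\nabla Q_\sigma r|^2\,d\mu_\sigma\,d\sigma .
\]
For $\Phi(x)=x^2$ and $r=g$, the right side is at most $e^{2K}(1-1/s)\|\nabla g\|^2$. This proves the first and third claims. For the second, take $\Phi(x)=x\log x$ and $r=g^2+\delta$. Use \eqref{eq:grad} and $(Q_\sigma|\nabla r|)^2/Q_\sigma r\le Q_\sigma(|\nabla r|^2/r)$, and let $s\to\infty$ and $\delta\to0$.
\end{proof}

For the rest of this section, Assumption~\ref{ass}(i) is in force. The next lemma bounds all derivatives of posterior means in Hilbert--Schmidt norm, with no dependence on $m$.

\begin{lemma}\label{lem:cumulants}
For all $k\ge1$, $s\ge1$ and $y,v\in\R^m$,
\[
|\nabla^kf(y)|\le k!\,e^{Kk},\qquad |\nabla^k\langle v,b_s\rangle(y)|\le\beta_k|v|,\qquad\text{where }\beta_k:=2\sqrt K\,k!\,e^{Kk}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be either $\phi$ or $\langle v,z\rangle/\sqrt K$ with $|v|=1$. By \eqref{eq:tweedie}, it suffices to show that $|\nabla_\theta^k\,\E_{\theta,tI}\psi|\le k!\,e^{Kk}$ for all $\theta$ and $t\in[0,1]$.

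Fix $\theta,t$ and write $\E'=\E_{\theta,tI}$. Under this measure $z$ is $K$-stable, because Assumption~\ref{ass}(i) allows tilts up to $2I$. By Lemma~\ref{lem:lsi}, the vector $\tilde y=z+\eta$ then has Poincar\'e constant at most $e^{2K}$. Define symmetric tensors $A_k(\tilde y)$ by
\[
\frac{e^{\langle\zeta,\tilde y\rangle}}{\E'e^{\langle\zeta,\tilde y\rangle}}=\sum_{k\ge0}\frac{\langle A_k(\tilde y),\zeta^{\otimes k}\rangle}{k!}.
\]
Then $A_0=1$ and $\E'A_k=0$ for $k\ge1$. For a symmetric tensor $M$ with slices $M_j$, we have $\partial_j\langle M,A_k\rangle=k\langle M_j,A_{k-1}\rangle$. The Poincar\'e inequality and induction give
\[
\E'\langle M,A_k\rangle^2\le e^{2K}k^2\sum_j\E'\langle M_j,A_{k-1}\rangle^2\le e^{2Kk}(k!)^2|M|^2.
\]
Since $\eta$ is independent of $(\psi,z)$, we have $\E_{\theta+\zeta,tI}\psi=\E'[\psi e^{\langle\zeta,\tilde y\rangle}]/\E'e^{\langle\zeta,\tilde y\rangle}$. The derivative in question is therefore $M=\E'[(\psi-\E'\psi)A_k]$. The variance of $\psi$ is at most one, so Cauchy--Schwarz gives $|M|^2\le k!\,e^{Kk}|M|$.
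\end{proof}

It follows that every derivative of positive order of the flow \eqref{eq:flow} with respect to $y$ is bounded, locally uniformly in $s$. Thus $Q_s$ preserves regular functions, and it preserves the class of smooth functions whose derivatives of positive order are all bounded. Since $\mu_s$ has all moments, this justifies the differentiations and integrations by parts below.

\begin{lemma}\label{lem:frequency}
For $k\ge1$, $s>1$ and $F\in L^2(\mu_s)$,
\[
\dist_{L^2(\mu_1)}(Q_s^*F,\mathcal P_k)\le s^{-ke^{-K}/2}\,\|F\|_{\mu_s}.
\]
\end{lemma}

\begin{proof}
By duality, we must show that $\|Q_sg\|_{\mu_s}^2\le s^{-ke^{-K}}\|g\|^2$ whenever $g\perp\mathcal P_k$. Compactly supported smooth functions minus their projections on $\mathcal P_k$ are dense among such $g$, so we may take $g$ regular and nonzero. Set
\[
G_s=Q_sg,\qquad H(s)=\|G_s\|_{\mu_s}^2,\qquad I(s)=\|\nabla G_s\|_{\mu_s}^2 .
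\]
Both quantities are positive, because Gaussian convolution is injective and $G_s$ has mean zero.

The operator $\mathcal L=\Delta+b_s\cdot\nabla$ is symmetric in $L^2(\mu_s)$. The heat equation for $\mu_s$ gives $\frac d{ds}\int\Phi_s\,d\mu_s=\int(\partial_s-\Box)\Phi_s\,d\mu_s$ for regular $\Phi_s$. With \eqref{eq:pde}, this yields $H'=-I$ and
\[
I'=\int\big(-|\nabla^2G|^2+2\langle\nabla G,\nabla b_s\nabla G\rangle\big)\,d\mu_s
=-\|\mathcal LG\|_{\mu_s}^2+\int\langle\nabla G,\nabla b_s\nabla G\rangle\,d\mu_s,
\]
where the second equality is Bochner's formula. Cauchy--Schwarz gives $I^2\le H\|\mathcal LG\|_{\mu_s}^2$. By \eqref{eq:tweedie}, $(I/H)'\le(K/s^2-1/s)\,I/H$. Therefore the frequency
\[
\mathcal F(s):=\frac{sI(s)}{H(s)}=-\frac{d\log H}{d\log s}
\]
is such that $\mathcal F(s)e^{K/s}$ is nonincreasing. In particular it has a limit $\mathcal F_\infty$.

We claim that $H(s)=O(s^{-k})$ as $s\to\infty$, with a constant that may depend on everything except $s$. Let $t=1/(s-1)$, let $\gamma$ be the standard Gaussian measure, and set
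\[
Z_g(\zeta)=\E\big[g(y)\exp(\sqrt t\langle\zeta,y\rangle-t|y|^2/2)\big].
\]
Then $Z_1$ is the density of $\sqrt t\,Y_s$ with respect to $\gamma$, and
\[
H(s)=\int Z_g^2/Z_1\,d\gamma\le\|Z_g\|_{L^4(\gamma)}^2\|1/Z_1\|_{L^2(\gamma)}.
\]
By Jensen's inequality, the last factor is bounded for $t\le1$. The Hermite components of $Z_g$ of order at most $k$ vanish, because $g\perp\mathcal P_k$. Gaussian hypercontractivity and the sub-Gaussianity of $y$ give, for small $t$,
\[
\|Z_g\|_{L^4(\gamma)}\le\sum_{j>k}(3t)^{j/2}\,\frac{\E[|g(y)||y|^j]}{\sqrt{j!}}=O(t^{k/2}).
\]
This proves the claim, which forces $\mathcal F_\infty\ge k$. Hence $\mathcal F(s)\ge ke^{-K}$ for all $s\ge1$, and integrating in $\log s$ finishes the proof.
\end{proof}

The last estimate uses only the Gaussian noise present in $y$.

\begin{lemma}\label{lem:hermite}
For regular $r$, integer $L\ge1$ and $\rho\in(0,1]$,
\[
\|\nabla r\|^2\le\frac{32L^2}{\rho^2}\Big(\|r\|^2+\Big(\frac\rho{4L}\Big)^{2L}\|\nabla^Lr\|^2\Big).
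\]
If $P\in\mathcal P_k$, then $\|\nabla^jP\|^2\le k^j\|P\|^2$ for every $j$.
\end{lemma}

\begin{proof}
Expand $r(z+\eta)$ in Hermite polynomials of $\eta$ with $z$ fixed. Let $e_i$ be the mean square of the component of order $i$, averaged over $z$. Then $\|\nabla^jr\|^2=\sum_ii(i-1)\cdots(i-j+1)\,e_i$, which gives the second claim. For the first, let $i_0=32L^2/\rho^2$. If $i>i_0$, each of $i-1,\dots,i-L+1$ exceeds $i_0/2$, so $i\le i_0(2/i_0)^L\,i(i-1)\cdots(i-L+1)$. Splitting $\sum_iie_i$ at $i_0$ gives the result.
\end{proof}

\subsection{Approximation by Sparse Polynomials}

Lemma~\ref{lem:frequency} applies to functions in the range of $Q_s^*$, and $f$ need not be of this form. We approximate $f$ by such a function through an iteration that halves the error at each step while losing little analyticity.

\begin{proposition}\label{prop:poly}
For every integer $L\ge1$ there is $k\le CL^3$ with $\dist_{L^2(\mu_1)}(f,\mathcal P_k)\le3\cdot2^{-L}$.
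\end{proposition}

\begin{proof}
Define
\[
[r]_\rho:=\sum_{k\ge1}\frac{\rho^k}{k!}\sup_y|\nabla^kr(y)|,\qquad \rho_0:=\tfrac12e^{-K},\qquad v_K:=4\sqrt K\,e^K.
\]
Lemma~\ref{lem:cumulants} gives $[f]_{\rho_0}\le1$.

\emph{Step 1.} We show that, for $\rho\le\rho_0$ and $[r]_\rho<\infty$,
\begin{equation}\label{eq:radius}
[Q_{1+\tau}r]_{\rho e^{-v_K\tau}}\le[r]_\rho .
\end{equation}
Let $F_s=Q_sr$ and $a_k(s)=\sup_y|\nabla^kF_s|$, which is locally bounded in $s$. Differentiating \eqref{eq:pde} $k$ times expresses $(\partial_s-\Box)\nabla^kF$ as a sum of terms. For each $1\le j\le k$ there are $\binom kj$ of them, equal up to a permutation of indices to
\[
\sum_i\nabla^j(b_s)_i\otimes\partial_i\nabla^{k-j}F .
\]
Apply Lemma~\ref{lem:cumulants} with $v=\nabla\partial^\alpha F$ for each derivative $\partial^\alpha$ of order $k-j$, and sum the squares. Each term then has norm at most $\beta_ja_{k-j+1}$. The evolution generated by $\Box$ is Markov, so Duhamel's formula gives
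\[
a_k(s)\le a_k(1)+\int_1^s\sum_{j=1}^k\binom kj\beta_j\,a_{k-j+1}(\sigma)\,d\sigma .
\]
By Gronwall's inequality and induction on $k$, we have $a_k\le\bar a_k$, where $(\bar a_k)$ solves this triangular system with equality. For $\Phi_J(s,\rho)=\sum_{k=1}^J\bar a_k(s)\rho^k/k!$ and $\rho\le\rho_0$,
\[
\partial_s\Phi_J\le\Big(\sum_{j\ge1}\frac{\beta_j\rho^j}{j!}\Big)\partial_\rho\Phi_J\le v_K\rho\,\partial_\rho\Phi_J .
\]
So $\Phi_J(s,\rho e^{-v_K(s-1)})$ is nonincreasing in $s$. Letting $J\to\infty$ proves \eqref{eq:radius}.

\emph{Step 2.} Set
\[
\rho=\rho_0/e,\qquad \tau=\frac{\rho^2}{128\,e^{2K}L^2},\qquad U=Q_{1+\tau}^*Q_{1+\tau},\qquad r_n=(I-U)^nf .
\]
Gaussian convolution does not increase the seminorms, and $Lv_K\tau\le1$. Thus \eqref{eq:radius} gives $[r_n]_\rho\le2^n$ for $n\le L$. In particular $\|\nabla^Lr_n\|\le(2L/\rho)^L$.

On $L^2(\mu_1)$ the operator $U$ is self-adjoint with $0\preceq U\preceq I$. By Lemmas~\ref{lem:lsi} and~\ref{lem:hermite},
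\[
\|r_{n+1}\|^2\le\langle r_n,(I-U)r_n\rangle\le e^{2K}\tau\|\nabla r_n\|^2\le\tfrac14\big(\|r_n\|^2+4^{-L}\big).
\]
Since $\|f\|^2\le\E\phi^2\le2$, it follows that $\|r_L\|\le2\cdot2^{-L}$.

Finally, $f-r_L=\sum_{n<L}Ur_n=Q_{1+\tau}^*F$, where $F=Q_{1+\tau}\sum_{n<L}r_n$ has norm at most $\sqrt2L$. By Lemma~\ref{lem:frequency}, $f-r_L$ is within $\sqrt2L(1+\tau)^{-ke^{-K}/2}$ of $\mathcal P_k$. This is at most $2^{-L}$ for $k=\lceil CL/\tau\rceil$, which is of order $L^3$.
\end{proof}

Next we show that a sparsity pattern that moves with the data is mostly confined to one fixed set of coordinates.

\begin{proposition}\label{prop:junta}
Under Assumption~\ref{ass}, for every integer $L\ge1$ there is a deterministic set $S$ of at most $\exp(CL^2)$ indices such that $\|f-\E[\phi\mid y_S]\|\le CR\,2^{-L}$.
\end{proposition}

\begin{proof}
Let $g_i=\partial_if$ and $a_i=(\E|g_i|^q)^{1/q}$, so that $\sum_ia_i^q\le R^q$. Put $\rho=e^{-K}$ and $t_i=(\rho/4L)^L\|\nabla^Lg_i\|$. By Lemma~\ref{lem:cumulants},
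\[
\sum_it_i^2=\Big(\frac\rho{4L}\Big)^{2L}\|\nabla^{L+1}f\|^2\le\big(e^K(L+1)4^{-L}\big)^2\le e^{2K}4^{-L}.
\]
Lemmas~\ref{lem:lsi} and~\ref{lem:hermite} give $\Ent(g_i^2)\le64e^{4K}L^2(\|g_i\|^2+t_i^2)$.

Set $b=4(64e^{4K}L^2+1)$ and $E_i=\{|g_i|>e^{b/q}a_i\}$. By Markov's inequality, $\mu_1(E_i)\le e^{-b}$. The variational inequality for entropy, applied to the function $b\mathbf 1_{E_i}$, gives
\[
b\int_{E_i}g_i^2\,d\mu_1\le\Ent(g_i^2)+\|g_i\|^2\log2\le\frac b4\big(\|g_i\|^2+t_i^2\big).
\]
Off $E_i$ we have $g_i^2\le e^{2b/q}a_i^2$. Adding the two contributions and rearranging,
\[
\|g_i\|^2\le2e^{2b/q}a_i^2+t_i^2 .
\]

Let $S$ index the $M=\lceil(e^{2b/q}4^L)^{q/(2-q)}\rceil\le\exp(CL^2)$ largest $a_i$, or all of them if $M\ge m$. Outside $S$ we have $a_i\le RM^{-1/q}$, so $\sum_{i\notin S}a_i^2\le R^2M^{1-2/q}$. Hence
\[
\sum_{i\notin S}\|g_i\|^2\le(2R^2+e^{2K})\,4^{-L}.
\]
Given $y_S$, the law of $z$ is a tilt in which $T$ is the coordinate projection onto $S$. Under this law $z_{S^c}$ is $K$-stable, and $y_{S^c}$ is obtained from it by adding independent standard noise. Lemma~\ref{lem:lsi} therefore gives $\E\Var(f\mid y_S)\le e^{2K}\sum_{i\notin S}\|g_i\|^2$. Since $\E[f\mid y_S]=\E[\phi\mid y_S]$, the proof is complete.
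\end{proof}

\begin{proposition}\label{prop:sparse}
Under Assumption~\ref{ass}, for every integer $L\ge1$ there is a polynomial $P=\sum_\alpha c_\alpha y^\alpha$ of degree at most $CL^3$, involving at most $\exp(CL^2)$ coordinates, such that
\[
\|f-P\|\le CR\,2^{-L},\qquad \sum_\alpha|c_\alpha|\le\exp(CL^5).
\]
\end{proposition}

\begin{proof}
Take $S$ from Proposition~\ref{prop:junta}. The pair $(\phi,z_S)$ satisfies Assumption~\ref{ass}(i), so Proposition~\ref{prop:poly} applies to $\E[\phi\mid y_S]$. Let $P$ be its orthogonal projection onto polynomials in $y_S$ of the resulting degree $k\le CL^3$. Then the error bound holds and $\|P\|\le\sqrt2$.

For every $y$, Taylor's formula gives
\[
\partial^\alpha P(0)=\sum_{\alpha'}\partial^{\alpha+\alpha'}P(y)\,\frac{(-y)^{\alpha'}}{\alpha'!}.
\]
Take expectations and apply Cauchy--Schwarz. Lemma~\ref{lem:hermite} bounds the norm of each derivative by $\sqrt2\,k^{k/2}$. Sub-Gaussianity and H\"older's inequality give $\|y^{\alpha'}\|\le(C\sqrt k)^k$. There are at most $(|S|+1)^k$ choices of each multi-index. Hence $\sum_\alpha|c_\alpha|\le(|S|+1)^{2k}(Ck)^k\le\exp(CL^5)$.
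\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the usual oracle inequality for $\ell_1$-constrained regression \cite{GR}. Let $G=\E[\chi(y)\chi(y)^\top]$ and $g=\E[\phi\,\chi(y)]$. Let $\widehat G$ and $\widehat g$ be their empirical versions, with $\phi_n$ clipped at $B^2$. Then
\[
\|f-\langle w,\chi\rangle\|^2=\|f\|^2+w^\top Gw-2\langle w,g\rangle,
\]
and $\widehat w$ minimizes $w^\top\widehat Gw-2\langle w,\widehat g\rangle$ over $|w|_1\le B$.

There are at most $(2m)^\ell$ features, each bounded by one, and $N=B^8\log(2m)$. Clipping changes each entry of $g$ by at most $\E\phi^2/B^2\le2/B^2$. Hoeffding's maximal inequality therefore gives
\[
\E\max_{\alpha,\alpha'}|\widehat G_{\alpha\alpha'}-G_{\alpha\alpha'}|\le\frac{\sqrt{6\ell}}{B^4},\qquad
\E\max_\alpha|\widehat g_\alpha-g_\alpha|\le\frac{\sqrt{6\ell}+2}{B^2}.
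\]
The two objectives thus differ by at most $C\sqrt\ell/B$ in expectation, uniformly over $|w|_1\le B$. Consequently,
\begin{equation}\label{eq:oracle}
\E|\widehat f(y)-f(y)|^2\le\min_{|w|_1\le B}\|f-\langle w,\chi\rangle\|^2+C\sqrt\ell\,e^{-\Lambda/8}.
\end{equation}
If $\Lambda$ is at most a constant depending on $K$ and $q$, the choice $w=0$ proves the theorem. We may therefore assume that $\Lambda$ is large.

Let $L=\lfloor c_0\Lambda^{1/5}\rfloor$, and take $P$ from Proposition~\ref{prop:sparse}, with degree $k\le CL^3$. Clipping each variable of $P$ at $\ell$ produces $\langle w,\chi\rangle$, where $w_\alpha=c_\alpha\ell^{\alpha_1+\dots+\alpha_m}$. If $c_0$ is small enough, then $k\le\ell$ and
\[
\log|w|_1\le CL^5+CL^3\log\ell\le\Lambda/8,
\]
so $w$ is feasible. Clipping does not increase the absolute value of a monomial, and changes it only if one of its at most $k$ variables exceeds $\ell$ in absolute value. By Cauchy--Schwarz and sub-Gaussianity,
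\[
\|P-\langle w,\chi\rangle\|\le\exp(CL^5)\,(C\sqrt k)^k\,(2ke^{-c\ell^2})^{1/4}\le e^{-\Lambda}
\]
for large $\Lambda$, because $\ell^2\ge\Lambda^{6/5}$. The minimum in \eqref{eq:oracle} is therefore at most $(CR2^{-L}+e^{-\Lambda})^2$, and the theorem follows.
\end{proof}

The next proof, and that of Theorem~\ref{thm:filter}, use the following form of Girsanov's theorem \cite[Chapter 7]{LS}; see also \cite{Wei}. Let $\mathsf P$ and $\widehat{\mathsf P}$ be equivalent to Wiener measure on $[0,1]$, and let the coordinate process have drifts $a$ and $\widehat a$ in its own filtration under these laws. Then
\begin{equation}\label{eq:girsanov}
\KL(\mathsf P\,\|\,\widehat{\mathsf P})=\frac12\,\E_{\mathsf P}\int_0^1|a_s-\widehat a_s|^2\,ds.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
The process $V_t=tz+W_t$ has $V_1\sim y$. Its drift in its own filtration is the martingale $a_t=\E[z\mid V_t]$. For each $i$ and $t\in(0,1]$, the pair $(z_i/\sqrt K,\sqrt t\,z)$ satisfies Assumption~\ref{ass}. Since $V_t/\sqrt t\sim\sqrt t\,z+\eta$, Theorem~\ref{thm:main} gives a bounded function $\widehat a_t$ with
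\[
\E|\widehat a_t(V_t)-a_t|^2\le CmR^2e^{-c\Lambda^{1/5}}.
\]
Let $J=\lceil e^{\Lambda^{1/5}}\rceil$. Run a diffusion $\widehat V$ from zero with drift $0$ on $[0,1/J)$ and drift $\widehat a_{j/J}(\widehat V_{j/J})$ on $[j/J,(j+1)/J)$ for $j\ge1$. Output $\widehat y=\widehat V_1$.

By orthogonality of martingale increments, $\int_0^1\E|a_t-a_{\lfloor Jt\rfloor/J}|^2\,dt\le\E|a_1-a_0|^2/J\le Km/J$. Also $|a_0|^2\le Km$. The result follows from \eqref{eq:girsanov} and the data processing inequality.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use two standard facts. The first is Fano's inequality. Suppose that $\mathcal N\ge16$ laws of $(\phi,z)$ share the same law of $z$, have pairwise relative entropies at most $\delta$, and have posterior means satisfying $\|f-f'\|^2\ge\Delta^2$ pairwise. If $N\delta\le\frac14\log\mathcal N$, every estimator has mean squared error at least $\Delta^2/8$ under one of these laws.

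The second concerns packing. A Hamming ball of radius $n/4$ covers at most a fraction $e^{-n/8}$ of $\{\pm1\}^n$. Any subset of density at least $1/2$ therefore contains at least $e^{n/8}/2$ points at mutual distances greater than $n/4$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $z$ be uniform on $\{\pm1\}^m$. Let $\phi\in\{\pm1\}$ have $\E[\phi\mid z]=g(z)$, where $g$ is multilinear and $|g|\le1/2$ on the cube. Every tilt of $z$ is a product measure, so Assumption~\ref{ass}(i) holds with $K=1$.

The posterior mean is $f(y)=g(\tanh y_1,\dots,\tanh y_m)$, and hence $|\partial_jf|\le\max|g|$. If $g$ involves $k$ variables and $\max|g|\le k^{-1/q}$, Assumption~\ref{ass}(ii) holds with $R=1$. The variables $\tanh y_j$ are independent and centered, with a common variance $\varrho\in(0,1)$. Their multilinear monomials of degree $r$ are thus orthogonal, with squared norm $\varrho^r$. Bounding relative entropy by the $\chi^2$ divergence shows that the laws defined by $g$ and $g'$ have relative entropy at most $\frac43\E(g(z)-g'(z))^2$.

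First take $g=az_j$ for $1\le j\le m$, with $a^2=8\eps^2/\varrho$. Here $\Delta^2=16\eps^2$ and $\delta\le C\eps^2$, so $N^\star\ge c\eps^{-2}\log m$.

Next, for a large integer $k\le m$, let $r=\lceil\log k\rceil$ and $n=\binom kr$. For $\omega\in\{\pm1\}^n$ define
\[
g_\omega(z)=a\sum_{\substack{A\subset\{1,\dots,k\}\\|A|=r}}\omega_A\prod_{j\in A}z_j,\qquad a^2n=\frac{k^{-1-2/q}}{16}.
\]
By Hoeffding's inequality and a union bound over $2^k$ points, at least half of all $\omega$ satisfy $\max|g_\omega|\le a\sqrt{4kn}=\frac12k^{-1/q}$. Choose a packing among these. It has $\delta\le1/3$ and $\Delta^2=a^2n\varrho^r\ge k^{-C}$. Taking $k=\lfloor\eps^{-c}\rfloor$ with $c$ small makes $\Delta^2/8>\eps^2$. Therefore $N^\star\ge cn\ge c(k/r)^r\ge\exp(c\log^2(1/\eps))$.

(b) Let $z\sim\mathcal N(0,I)$ and $\phi=(\langle v,z\rangle+\zeta)/2$, where $\zeta$ is an independent standard normal. Let $v=\omega/\sqrt m$, with $\omega$ ranging over a packing of $\{\pm1\}^m$. Condition (i) holds with $K=1$. Since $f(y)=\langle v,y\rangle/4$, condition (ii) holds with exponent $2$. Here $\Delta^2=1/8$ and $\delta\le2$, so $N^\star\ge cm$.

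(c) Let $\mathcal C$ be a packing of $\{\pm1\}^m$ and let $z$ be uniform on $10\,\mathcal C$. Let $\phi=\omega(z)$ for an arbitrary labeling $\omega$ by signs. Distinct values of $z$ are at squared distance at least $100m$. Nearest-neighbor decoding of $y$ therefore fails with probability at most $2^me^{-100m/8}\le e^{-11m}$, and $\E\Var(\phi\mid y)\le4e^{-11m}$. As $|\Cov(\phi,z_j\mid y)|\le10\Var(\phi\mid y)^{1/2}$, condition (ii) holds with $R=1$ for large $m$.

Now draw the labels independently and uniformly. If $N\le|\mathcal C|/2$, then with probability at least $1/2$ the true $z$ is not in the ensemble. In that case $\phi$ is a fair sign independent of the ensemble and of $y$. For some labeling, therefore,
\[
\E|\widehat f(y)-f(y)|^2=\E|\widehat f(y)-\phi|^2-\E\Var(\phi\mid y)\ge\tfrac12-4e^{-11m}>\eps^2.\qedhere
\]
\end{proof}

\section{Small Lengthscale Regime}\label{sec:small}

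In models (A) and (B), the Bayesian gain need not be bounded in $\ell_1$ uniformly in the dimension. We obtain an $\ell_q$ bound with $q$ close to $2$ by interpolation. This is where the full range $q<2$ in Theorem~\ref{thm:main} is needed.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
It suffices to verify Assumption~\ref{ass}.

(A) Write $\Sigma=\Cov(z)$. Then $\|\Sigma\|_{2\to2}\le\kappa$. Tilting a Gaussian law decreases its covariance, so (i) holds. The gain is
\[
(I+\Sigma)^{-1}\Cov(\phi,z)=\frac1{1+\kappa}\sum_{k\ge0}M^k\Cov(\phi,z),\qquad M:=\frac{\kappa I-\Sigma}{1+\kappa}.
\]
We have $\|M\|_{2\to2}\le\kappa/(1+\kappa)$ and $\|M\|_{1\to1}\le2$. By the Riesz--Thorin theorem, there are $q\in(1,2)$ and $\vartheta<1$, depending only on $\kappa$, such that $\|M\|_{q\to q}\le\vartheta$. Summing the series gives (ii).

(B) Every tilted potential has Hessian at least $I$, and $\|A\|_{2\to2}\le\kappa$. The Brascamp--Lieb inequality gives (i). The posterior potential $V_y(\xi)=V(\xi)+\frac12|A\xi-y|^2$ satisfies $\nabla^2V_y\succeq I$ and $\|\nabla^2V_y\|_{1\to1}\le\kappa+\kappa^2$. Let $\xi_t$ solve $d\xi_t=-\nabla V_y(\xi_t)\,dt+\sqrt2\,dW_t$, started from the posterior, and let $J_t$ be the Jacobian of this flow. The semigroup representation of covariances gives
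\[
\Cov(\phi,\xi\mid y)=\int_0^\infty\E\big[J_t^\top\nabla\phi(\xi_t)\big]\,dt.
\]
Since the Hessians are symmetric, $\|J_t^\top\|_{2\to2}\le e^{-t}$ and $\|J_t^\top\|_{1\to1}\le e^{(\kappa+\kappa^2)t}$ along every path. By Riesz--Thorin, $\|J_t^\top\|_{q\to q}\le e^{-t/2}$ for some $q\in(1,2)$ depending only on $\kappa$. As $\|A\|_{q\to q}\le\kappa$, we obtain $|\Cov(\phi,z\mid y)|_q\le2\kappa$.

(C) For binary variables, each tilt only changes the external field. Since $|\phi|\le1$, it suffices to prove that $\sum_j|\Cov(\sigma_i,\sigma_j)|\le\kappa$ under every external field. Both (i) and (ii) then follow, with $q=1$.

Strongly Rayleigh measures are preserved by external fields and have nonpositive pairwise covariances. Each is also a marginal of a strongly Rayleigh measure whose coordinates have a constant sum \cite[Sections 3--4]{BBLig}. In that extension the rows of the covariance matrix sum to zero. Hence $\sum_j|\Cov(\sigma_i,\sigma_j)|\le2\Var(\sigma_i)\le1/2$. For ferromagnets, the FKG inequality and the inequality of Ding, Song and Sun \cite{DSS} give $0\le\Cov(\sigma_i,\sigma_j)\le\E_0[\sigma_i\sigma_j]$ under every external field.

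(D) The space-time field is a Gibbs measure with potentials $\Phi_A=-\log p_{t,v}$. Each potential involves at most $\Delta+1$ sites and has oscillation at most $1/(\Delta(\Delta+1))$. Each site appears in at most $\Delta+1$ potentials, and tilts add only single-site potentials. By \cite[Proposition 8.8 and its proof]{Geo}, the Dobrushin matrix of every tilt is dominated by
\[
M_{ij}=\tfrac12\sum_{A\ni i,j}\operatorname{osc}(\Phi_A)\quad(i\ne j),\qquad M_{ii}=0 .
\]
This matrix is symmetric, with row sums at most $1/2$. For functions $g,g'$ of sites $i,j$ respectively, \cite[Proposition 8.34]{Geo} gives
\[
|\Cov(g,g')|\le\tfrac14\operatorname{osc}(g)\operatorname{osc}(g')\sum_{k\ge0}(M^k)_{ij}.
\]
Hence Assumption~\ref{ass} holds with $K=2\kappa^2$, $q=1$ and $R=2\kappa$.
\end{proof}

\section{Application in Nonlinear Filters}\label{sec:filter}

We approximate the forecast model by a member of a small finite class, aggregate over that class as in \cite{YB}, and convert relative entropy into filtering error through \eqref{eq:girsanov}.

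\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Set $\delta=\eps/8$ and $k=\lceil R^2/\delta^2\rceil$. Here norms are taken under the law of $\xi$, and $C$ depends only on $q$.

Fix $i$ and $s$. Write $\psi=\Psi_i(s,\cdot)$, and let $P$ be its Hermite truncation at degree $k$. Since $\|\nabla\psi\|\le R$, we have $\|\psi-P\|\le\delta$. The derivative $\partial_jP$ is a Hermite truncation of $\partial_j\psi$, so hypercontractivity gives
\[
\|\partial_jP\|\le(q-1)^{-k/2}a_j,\qquad a_j:=\|\partial_j\psi\|_{L^q},\qquad \sum_ja_j^q\le R^q.
\]
Let $S$ index the $M=\lceil e^{Ck}\rceil$ largest $a_j$, or all of them if $M\ge p$. The Gaussian Poincar\'e inequality gives
\[
\|P-\E[P\mid\xi_S]\|^2\le(q-1)^{-k}R^2M^{1-2/q}\le\delta^2 .
\]
The polynomial $\E[P\mid\xi_S]$ has norm at most $R$ and lies in a space of dimension at most $(M+1)^k$. Take a $\delta$-net of this ball for each possible $S$. We obtain a finite class $\mathcal G$, independent of $\Psi$, that approximates every $\Psi_i(s,\cdot)$ to within $3\delta$ and satisfies
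\[
\log|\mathcal G|\le M\log p+(M+1)^k\log(3R/\delta)\le e^{Ck^2}\log(2p).
\]

Divide $[0,1]$ into $k$ equal intervals. Each $g\in\mathcal G^{mk}$ defines a piecewise constant signal $z^g(s)$ driven by $\xi$, and hence a law $\mathsf P_g$ for the observation path. By the time regularity of $z$, some $g$ satisfies $\E|z_i(s)-z_i^g(s)|^2\le16\delta^2$ for all $i$ and $s$. Let $\mathsf P$ be the true law of $Y$. Conditioning on $\xi$ and using the convexity of relative entropy gives $\KL(\mathsf P\,\|\,\mathsf P_g)\le8m\delta^2$.

Simulate one observation path from each ensemble member. Let $w_n$ be the posterior on $\mathcal G^{mk}$ obtained from the uniform prior and the first $n$ paths. Set $\widehat w=N^{-1}\sum_{n=0}^{N-1}w_n$ and $\widehat{\mathsf P}=\sum_g\widehat w(g)\mathsf P_g$. By convexity and the chain rule,
\[
\E\KL(\mathsf P\,\|\,\widehat{\mathsf P})\le\frac1N\KL\Big(\mathsf P^{\otimes N}\,\Big\|\,|\mathcal G|^{-mk}\sum_g\mathsf P_g^{\otimes N}\Big)\le\frac{mk\log|\mathcal G|}N+8m\delta^2.
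\]
Let $\widehat\pi_s$ be the exact filter for the model that draws $g\sim\widehat w$ and then uses the signal $z^g$. By the innovations theorem, $\pi_s$ and $\widehat\pi_s$ are the drifts of $Y$ under $\mathsf P$ and $\widehat{\mathsf P}$. Both laws are mixtures of Cameron--Martin shifts, and so are equivalent to Wiener measure. By \eqref{eq:girsanov},
\[
\frac1m\E\int_0^1|\widehat\pi_s-\pi_s|^2\,ds\le\frac{2k\log|\mathcal G|}N+16\delta^2,
\]
which is at most $\eps^2$ for the stated ensemble size.
\end{proof}

\section{Conclusions, Discussion, and Future Directions}\label{sec:conclusions}

We have shown that a logarithmic ensemble size does not depend on Gaussianity or on knowledge of the geometry. Bounded posterior covariances and a sparse Bayesian gain are enough to approximate the exact posterior mean by convex regression. The price of leaving the Gaussian setting is a quasi-polynomial dependence on the accuracy, which no estimator can avoid.

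These results establish scaling laws, and the constants in our proofs are too large to guide the choice of an operational ensemble. In particular, the sufficient ensemble size is doubly exponential in $K$. Three questions remain open. The first is the optimal power of $\log(1/\eps)$, which lies between $2$ and $5$. The second is whether Assumption~\ref{ass}(i) can be required only for typical data while retaining an efficient estimator. The third concerns cycling. Our estimators use independent model runs and return posterior expectations, whereas a recursive filter must also produce an analysis ensemble to propagate. Constructing a consistent recursive filter with a logarithmic ensemble and unknown geometry is a natural next step.

\end{document}
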